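\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
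\newcommand{\wZ}{\widetilde{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Uniform open image for abelian varieties of Picard type]
{A uniform open image theorem\\ for abelian varieties of Picard type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cadoret and Tamagawa proved that, in a one-parameter family of abelian varieties over a number field, the $\ell$-adic Galois images which are open have bounded index. We prove such a theorem for semi-stable abelian varieties with multiplication of signature $(g-1,1)$ by an imaginary quadratic field, which depend on $g-1$ parameters. It holds at every $\ell$ for principally polarized $3$-folds if the discriminant is odd. In every dimension, it holds at the split primes of good level as soon as the moduli space carries one non-zero holomorphic $1$-form.
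\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

For a non-CM elliptic curve over a number field $k$, Serre \cite{Se68} proved that the image of $\Gal_k=\Gal(\bar k/k)$ in $\GL(2,\Z_\ell)$ is open. Arai \cite{Ar} bounded its index in terms of $k$ and $\ell$ alone, which strengthens Manin's bound \cite{Ma} on $\ell$-power isogenies. More generally, let an abelian scheme over a $k$-variety $X$ be given. The Galois image at a point of $X(k)$ is a subgroup of the $\ell$-adic monodromy group of the family, and the \emph{uniform open image problem} asks whether its index is bounded on the set of points where it is finite. Cadoret and Tamagawa \cite{CT} solved it when $X$ is a curve. In higher dimension one has bounds on sets of density one \cite{Zy}, and a theorem of Dimitrov and Ramakrishnan \cite{DR2} which excludes Borel subgroups on Picard modular surfaces. To our knowledge, the problem itself has been open there except in cases which reduce to curves. In this paper we solve it for families over bases of arbitrary dimension.

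We fix an imaginary quadratic field $M\subset\C$ of discriminant $-D$, with ring of integers $\cO$, and an integer $g\geqslant3$. Number fields are subfields of $\C$ containing $M$. An abelian variety of \emph{Picard type} over $k$ is a polarized abelian variety $A$ of dimension $g$ with an action of $\cO$ over $k$, such that the Rosati involution induces complex conjugation on $\cO$, and such that the inclusion $\cO\subset k$ and its conjugate occur in $\Lie A$ with multiplicities $g-1$ and $1$. We call $A$ \emph{generic} if $\End(A_{\bar k})=\cO$. The Tate module $T_\ell A$ is a hermitian module, and we say that the $\ell$-adic image of $A$ has \emph{depth at most $r$} if it contains every element of $\SU(T_\ell A)$ congruent to $1$ modulo $\ell^r$. Such an $r$ exists exactly when $A$ is generic (see Proposition~\ref{individual}), and the question is whether it can be chosen independently of $A$.

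We begin with $3$-folds, where no condition on $\ell$ is needed.

\begin{theoremletter}\label{thmA}
Assume that $D$ is odd. Let $k$ be a number field, $S$ a finite set of places of $k$ and $\ell$ a prime. There is an integer $r=r(\ell,k,S)$ such that the $\ell$-adic image of every generic principally polarized abelian $3$-fold of Picard type over $k$, semi-stable outside $S$, has depth at most $r$.
\end{theoremletter}

Nothing is assumed about the number of places of bad reduction, so Faltings' finiteness theorem does not apply. For $D=3$ the $3$-folds in question can be Zariski dense in their moduli surface (Remark~\ref{dense}). For the same $3$-folds, \cite[Thm.~A]{DR2} shows that the image modulo $\ell^r$ lies in no Borel subgroup, provided that $\ell$ is inert and $D\neq3$. That paper also treats some non-generic and non-semi-stable $3$-folds, which we do not consider.

For our main result, $M$ and the polarization are arbitrary. Let $\Lambda$ be an integral hermitian $\cO$-lattice of signature $(g-1,1)$ and $\cH$ the associated complex ball of dimension $g-1$. A \emph{marking} of $A$ is an isomorphism of hermitian lattices $\Lambda\simeq \mathrm H_1(A(\C),\Z)$. Let $\Gamma\subset\SU(\Lambda)$ be a group containing the principal congruence subgroup $\Gamma(m)$ of some level $m\geqslant3$. A marked $A$ has \emph{level $\Gamma$} if $\Gal_k$ acts on $A[m]=\Lambda/m\Lambda$ through the image of $\Gamma$. We call $\Gamma$ \emph{irregular} if it fixes a non-zero holomorphic $1$-form on $\cH$.

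\begin{theoremletter}\label{thmB}
Assume that $\Gamma$ is irregular. Let $\ell\nmid m$ be a prime which splits in $M$ and at which $\Lambda$ is self-dual. For every number field $k$ and finite set $S$ of places of $k$, there is an integer $r=r(\Gamma,\ell,k,S)$ such that the $\ell$-adic image of every generic abelian variety of Picard type and level $\Gamma$ over $k$, semi-stable outside $S$, has depth at most $r$.
\end{theoremletter}

When $\Gamma$ is neat, semi-stability is automatic for a suitable $S$. Indeed, the universal family then extends to a semi-abelian scheme over a smooth compactification of $\Gamma\backslash\cH$ by \cite[V.6.7]{FC}, and this extension spreads out. Theorem~\ref{thmB} is therefore a statement about all generic rational points of an irregular Picard modular variety of neat level. We also give two explicit situations where irregularity comes for free. The second one occurs in every dimension and for every odd $D$.

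\begin{corletter}\label{corC}
Assume that $D$ is odd and that $\ell$ splits in $M$. Consider the generic principally polarized abelian varieties $A$ of Picard type over $k$ which are semi-stable outside $S$.
\begin{enumerate}
\item If $g$ is odd, $D\equiv3\pmod 8$ and $D\neq3$, then their $\ell$-adic images have bounded depth.
\item Let $q=\fq\bar\fq$ be a split prime not dividing $2\ell$. For any $g$, the depth is bounded on those $A$ for which $A[\fq]$ has a $\Gal_k$-stable subgroup of order $q$.
\end{enumerate}
\end{corletter}

We now describe the proofs. As in \cite{DR1,DR2}, the Diophantine input is Faltings' theorem on subvarieties of abelian varieties, applied to an Albanese map. In \cite{DR2} the subgroup to be excluded is known in advance, and once the rational points are confined to curves one can appeal to \cite{CT}. We have to deal with an unknown subgroup and an unknown subvariety. If the depths are unbounded, there is a sequence $(A_i)$ which is Zariski dense in some subvariety $Z$ of the moduli space and whose Galois images converge to a group which does not contain an open subgroup of the special unitary group. We work instead with the limit $N$ of the subgroups generated by inertia outside $S$. By the Hermite--Minkowski theorem this costs only a fixed extension of $k$ at each finite level. Faltings' theorem then shows that the $1$-forms fixed by $N$ span a space of dimension at most $\dim Z$ on $Z$.

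The gain is that $N$ is generated by transvections. If $\ell$ splits, this forces $N$ into a proper parabolic subgroup or into a symplectic group, and the latter is ruled out by Hodge--Tate weights. A compact subgroup of a parabolic fixes infinitely many Hecke translates of a given $1$-form. We use mixing to show that these translates span an infinite-dimensional space on \emph{every} $Z$ that can arise. This is a higher-dimensional substitute for the independence of the forms $f(\ell^j\tau)$ used by Manin, and it gives Theorem~\ref{thmB}. If $g=3$, then $N$ fixes a vector whatever $\ell$ is. We then use the theta $1$-forms of Kazhdan \cite{Kaz} and Shimura \cite{Sh}, translated by torsion points in the direction of that vector. Their independence on $Z$ reduces to the linear independence of Gaussians, and this gives Theorem~\ref{thmA}.

Our bounds are ineffective, and the problem remains open for general families. In particular, we do not treat non-split $\ell$ when $g\geqslant4$. There $N$ could be a product of two special unitary groups, which neither fixes a vector nor lies in a proper parabolic subgroup.

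\section{Holomorphic $1$-forms on the complex ball}

\subsection{Hermitian lattices and transvections}\label{notation}
Put $\delta=\sqrt{-D}$ and $V=\Lambda\otimes\Q$. Let $H$ be the hermitian form on $V$, linear in the first variable, and let $E=\Tr_{M/\Q}(H/\delta)$ be the associated symplectic form. The lattice $\Lambda$ is self-dual for $H$ if and only if it is self-dual for $E$. Over an algebraically closed field containing $M$, the space $V$ becomes the sum $V^+\oplus V^-$ of the two eigenspaces of $M$. These are Lagrangian and dual to each other.

Let $G=\SU(V)$ and $K_p=\SU(\Lambda_p)$, and let $K_p(r)\subset K_p$ be the principal congruence subgroup of level $p^r$. If $\ell=\fl\bar\fl$ splits and $\Lambda_\ell$ is self-dual, then $V_\ell=V_\fl\oplus V_{\bar\fl}$, $G(\Q_\ell)=\SL(V_\fl)$ and $K_\ell=\SL(\Lambda_\fl)$. By strong approximation \cite[Thm.~7.12]{PR}, $G(\Q)$ is dense in $G(\A_f)$ and $G(\Q)G(\Q_\ell)$ is dense in $G(\A)$.

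The ball $\cH$ is the set of negative lines $z$ in the complex vector space $V_\R\simeq V^+$, so that $T_z\cH=\Hom(z,V^+/z)$. Let $J_z$ be the complex structure on $V_\R$ equal to $i$ on $z^\perp$ and to $-i$ on $z$. Then $E(J_zv,v)>0$ for $v\neq0$. The $(-i)$-eigenspace $F_z\subset V\otimes\C$ of $J_z$ is the sum of $z\subset V^+$ and its annihilator in $V^-$. It depends holomorphically on $z$.

Let $\cF$ be the space of holomorphic $1$-forms on $\cH$ fixed by some congruence subgroup. The action $\gamma\omega=(\gamma^{-1})^*\omega$ of $G(\Q)$ on $\cF$ extends uniquely to a smooth action of $G(\A_f)$.

If $\Lambda_p$ is self-dual, a \emph{transvection} is an element of $K_p$ of the form
\[ v\longmapsto v+cH(v,e)e, \]
where $e$ is isotropic and generates a free direct summand of $\Lambda_p$, and $c\in\cO_p=\cO\otimes\Z_p$ satisfies $c+\bar c=0$. We allow $c=0$, so that the transvections form a compact set. If $p$ splits they generate $K_p$.

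\begin{lemma}\label{commutator}
Assume that $D$ is odd and that $\Lambda$ is self-dual.
\begin{enumerate}
\item There is an orthogonal decomposition $\Lambda=\Lambda_1\oplus\Lambda_0$ with $\Lambda_1=\fa e\oplus\bar\fa^{-1}e'$, where $\fa$ is a fractional ideal, $e$ and $e'$ are isotropic and $H(e',e)=1$.
\item For every $p$, each transvection is a commutator in $K_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Being indefinite of dimension at least $3$, the space $V$ has an isotropic vector $e\ne0$. Write $\Lambda\cap Me=\fa e$. By self-duality $H(\cdot,e)$ maps $\Lambda$ onto the projective module $\bar\fa^{-1}$. So there is $w\in V$ with $H(w,e)=1$ and $\bar\fa^{-1}w\subset\Lambda$. As $D$ is odd, $\Tr:\cO\to\Z$ is onto, and there is $t\in\fa\bar\fa$ with $\Tr t=H(w,w)$. Put $e'=w-te$. The lattice $\Lambda_1$ is self-dual, hence an orthogonal direct summand.

(ii) The same argument, applied to the vector $e$ of the transvection, gives $\Lambda_p=(\cO_pe\oplus\cO_pe')\oplus\Lambda'$ with $\Lambda'$ self-dual of rank $g-2\geqslant1$. For $a\in\Lambda'$ choose $t\in\cO_p$ with $\Tr t=-H(a,a)$. Then
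\[ n(a,t):v\longmapsto v+H(v,e)a-H(v,a)e+tH(v,e)e \]
belongs to $K_p$, and $n(a,t)n(b,s)=n(a+b,t+s-H(b,a))$. The commutator of $n(a,t)$ and $n(b,s)$ is therefore the transvection with $c=H(a,b)-H(b,a)=\delta E(a,b)$. Now $E$ takes every value in $\Z_p$ on $\Lambda'$, and $\delta\Z_p$ is the kernel of the trace on $\cO_p$.
\end{proof}

\begin{lemma}\label{groups}
Assume that $\Lambda_\ell$ is self-dual. Let $N\subset K_\ell$ be a closed subgroup which is topologically generated by transvections and is not open.
\begin{enumerate}
\item If $g=3$, then $N$ fixes a non-zero vector of $V_\ell$.
\item If $\ell$ splits, then either $N$ stabilizes a subspace $0\neq W\subsetneq V_\fl$, or $g$ is even and $\Lie N$ is the Lie algebra of a symplectic form on $V_\fl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend scalars to $\overline\Q_\ell$, so that $\Lie G$ becomes $\mathfrak{sl}(V^+)$. Suppose that $N$ is irreducible on $V^+$. Since $\Lie N$ contains $t-1$ for each transvection $t\in N$, it is an irreducible subalgebra of $\mathfrak{sl}(V^+)$, hence semi-simple. An irreducible semi-simple Lie algebra normalized by a non-trivial transvection is $\mathfrak{sl}$ or $\mathfrak{sp}$, by a theorem of Kazhdan--Margulis, Gabber and Beukers--Heckman \cite[Thm.~1.4]{Ka}. As $N$ is not open, it is $\mathfrak{sp}$, and $g$ is even.

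(i) Here $N$ must be reducible on $V^+$, so it stabilizes a line in $V^+$ or in its dual $V^-$. Transvections are unipotent, so they act trivially on that line. Hence $V_\ell^N\neq0$.

(ii) Suppose that $N$ is irreducible on $V_\fl$. Its commutant is a division algebra acting on the line $(t-1)V_\fl$, for any transvection $t\neq1$ in $N$, so it is $\Q_\ell$. Thus $N$ is absolutely irreducible and the first paragraph applies. The alternating forms killed by $\Lie N$ make up a line, which is defined over $\Q_\ell$.
\end{proof}

\subsection{Hecke translates via mixing}
The next proof relies on the decay of matrix coefficients, as does the equidistribution of Hecke points in \cite{COU}.

\begin{prop}\label{hecke}
Let $\ell$ be split and let $a\in G(\Q_\ell)$ be such that $a^j$ leaves every compact set as $j\to\infty$. Let $\wZ\subset\cH$ be a complex submanifold of positive dimension, stable under a subgroup $\Delta\subset\SU(\Lambda)$ whose closure in $G(\Q_\ell)$ is open. Then for every non-zero $\omega\in\cF$, the restrictions to $\wZ$ of the forms $a^j\omega$, $j\geqslant0$, span an infinite-dimensional space.
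\end{prop}

\begin{proof}
Fix a non-zero vector $\xi$ tangent to $\wZ$, and a compact open subgroup $K^\ell$ of the prime-to-$\ell$ part of $G(\A_f)$ which fixes $\omega$. For $x=(x_\infty,x_f)\in G(\A)$ put
\[ f(x)=(x_f\omega)(x_\infty\xi). \]
This function is continuous, left $G(\Q)$-invariant and right $K^\ell$-invariant. It is non-zero, because the vectors $x_\infty\xi$ span every tangent space of $\cH$. Some element of $G(\R)$ sends $\xi$ to $-\xi$, since $g\geqslant3$. So $f$ is not constant.

Suppose that the span is finite-dimensional, hence generated by finitely many of the $a^j\omega$. There is a subgroup $\Delta'\subset\Delta$ of finite index which fixes these forms and lies in $K^\ell\times G(\Q_\ell)$. It then fixes the restriction of $a^j\omega$ to $\wZ$ for \emph{every} $j$. For $\gamma\in\Delta'$ with $\ell$-component $\gamma_\ell$ we get
$f(\gamma_\ell a^j)=(\gamma a^j\omega)(\xi)=f(a^j)$.
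The closure $K'$ of $\Delta'$ in $G(\Q_\ell)$ is open, and by continuity
\begin{equation}\label{constant}
f(\kappa a^j)=f(a^j)\qquad\text{for all }\kappa\in K'K^\ell\text{ and }j\geqslant0.
\end{equation}

By strong approximation, $G(\Q_\ell)$ acts ergodically on the finite measure space $G(\Q)\backslash G(\A)$. By Howe--Moore \cite{HM}, the matrix coefficients of a unitary representation of $\SL(g,\Q_\ell)$ without invariant vectors tend to $0$ at infinity. So right translation by $a$ is mixing.

Let $x\in G(\A)$ and $\eta>0$. Choose an open neighbourhood $\cU$ of $x$ and a symmetric open neighbourhood $\cU_\infty$ of $1$ in $G(\R)$ such that $|f-f(x)|<\eta$ on $\cU\,\cU_\infty$. By mixing, for all large $j$ there is $y\in\cU$ of the form $\gamma u\kappa a^j$ with $\gamma\in G(\Q)$, $u\in\cU_\infty$ and $\kappa\in K'K^\ell$. Since $u$ commutes with $\kappa a^j$, equation \eqref{constant} gives $f(a^j)=f(yu^{-1})$, which is within $\eta$ of $f(x)$. Thus $f(a^j)$ converges to $f(x)$ for every $x$. So $f$ is constant, a contradiction.
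\end{proof}

\subsection{Theta forms}\label{theta}
\emph{For the rest of this section, $D$ is odd and $\Lambda$ is self-dual.} We recall the construction of \cite{Kaz,Sh} in the form that we need.

Choose symplectic bases of the lattices $\Lambda_1$ and $\Lambda_0$ of Lemma~\ref{commutator}. This identifies $\Lambda$ with $\Z^g\times\Z^g$, with $E((a,b),(a',b'))=a\cdot b'-a'\cdot b$. On $\Lambda_1$ we take the coordinates $a$ along $\fa e$ and the coordinates $b$ along $\bar\fa^{-1}e'$. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$. Let $\cS_\infty$ and $\cS_f$ be the Schwartz--Bruhat spaces of $\R^g$ and $\A_f^g$. For $v=(a,b)\in V\otimes\A$ and $f\in\cS_\infty\otimes\cS_f$ put
\[ (h(v)f)(x)=\psi(b\cdot x+\tfrac12a\cdot b)f(x+a),\qquad \Theta(f)=\sum_{x\in\Q^g}f(x). \]
Then $h(v)h(w)=\psi(\frac12E(v,w))h(v+w)$, and $\Theta\circ h(v)=\Theta$ for $v\in V$. We write $h_\infty$, $h_f$, $h_p$ for the components of $h$.

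The metaplectic extension of \cite{We} splits over $G(\A)$, compatibly with its splitting over the rational points \cite[Prop.~3.1.1]{GR}. Thus $G(\R)$ acts on $\cS_\infty$ and $G(\A_f)$ acts smoothly on $\cS_f$, in such a way that $\gamma h(v)\gamma^{-1}=h(\gamma v)$ and that $\Theta$ is $G(\Q)$-invariant. Being connected and semi-simple, $G(\R)$ acts through the metaplectic double cover.

For $z\in\cH$ we have $F_z=\{(a,-\tau_za)\}$ for a point $\tau_z$ of the Siegel upper half-space, and $z\mapsto\tau_z$ is holomorphic and injective. The Gaussian $v_z(x)=\exp(\pi i\,x\cdot\tau_zx)$ satisfies
\begin{equation}\label{gauss}
dh_\infty(a,b)\,v_z=2\pi i\,\big((\tau_za+b)\cdot x\big)\,v_z\qquad\text{for }(a,b)\in V\otimes\C,
\end{equation}
and this vanishes exactly when $(a,b)\in F_z$.

\begin{lemma}\label{Omega}
There is a holomorphic $G(\R)$-equivariant map $\Omega:T\cH\to\cS_\infty$, linear on the fibres, which sends each non-zero $\xi\in T_z\cH$ to the product of $v_z$ with a non-zero linear form.
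\end{lemma}

\begin{proof}
Let $\cL$ and $\cV$ be the equivariant holomorphic line bundles on $\cH$ with fibres $z$ and $\C v_z$. The transformation law of Gaussians under the metaplectic group identifies $\cV^{2}$ equivariantly with the determinant of $(V\otimes\C)/F_z=(V^+/z)\oplus z^\vee$. As $G$ acts trivially on $\det V^+$, this determinant is $\cL^{-2}$. So $(\cL\otimes\cV)^2$ has a nowhere vanishing invariant holomorphic section. This section has a square root $s$, because $\cH$ is contractible, and $s$ is invariant, because $G(\R)$ is connected. Write $s(z)=z_0\otimes v_z$ with $z_0\in z$. For $\xi\in\Hom(z,V^+/z)$ put $\Omega(\xi)=dh_\infty(\xi(z_0))v_z$. By \eqref{gauss} this is well defined and has the stated form.
\end{proof}

For $\phi\in\cS_f$, the formula $\Omega_\phi(\xi)=\Theta(\Omega(\xi)\otimes\phi)$ defines a holomorphic $1$-form on $\cH$. The map $\phi\mapsto\Omega_\phi$ is $G(\Q)$-equivariant. It therefore takes values in $\cF$ and is $G(\A_f)$-equivariant.

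Since $D$ is odd, $\Tr(t)\equiv\Tr(t/\delta)\pmod 2$ for $t\in\cO$. So $H(v,v)\bmod 2$ is a quadratic form on $\Lambda/2\Lambda$ with polar form $E$. Write it as $a\cdot b+\mu\cdot a+\mu'\cdot b$ with $\mu,\mu'\in\{0,1\}^g$. Its Arf invariant is $\mu\cdot\mu'$. The equations
\begin{equation}\label{vacuum}
h_f(v)\phi=(-1)^{H(v,v)}\phi\qquad\text{for all }v\in\Lambda\otimes\widehat\Z
\end{equation}
define a line in $\cS_f$. It is spanned by the function $\phi^\circ$ supported on $\frac12\mu'+\widehat\Z^g$ and given there by $\phi^\circ(\frac12\mu'+a)=(-1)^{\mu\cdot a}$. Each $K_p$ preserves \eqref{vacuum}, so it acts on $\phi^\circ$ by a character. (For $g=3$ and $p\mid D$, compare the subgroup of index $2$ in \cite[\S1.3]{DR2}.) Lemma~\ref{commutator}(ii) gives the only property of these characters that we need:
\begin{equation}\label{fixed}
\text{for every $p$, every transvection in $K_p$ fixes $\phi^\circ$.}
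\end{equation}

\subsection{Translates by torsion points}

\begin{prop}\label{torsion}
Let $\ell$ be any prime and let $U\subset V_\ell$ be a $\Q_\ell$-subspace such that $E(U,\lambda)\neq0$ for every non-zero $\lambda\in V$. Let $\wZ\subset\cH$ be a complex submanifold of positive dimension. Then the restrictions to $\wZ$ of the forms $\Omega_{h_\ell(y)\phi^\circ}$, $y\in U$, span an infinite-dimensional space.
\end{prop}

\begin{proof}
Suppose that the span has finite dimension $t$. Choose non-zero vectors $\xi_0,\dots,\xi_t$ tangent to $\wZ$ at distinct points. Some non-trivial linear combination $v=\sum c_j\Omega(\xi_j)$ then satisfies
\[ \Theta(v\otimes h_\ell(y)\phi^\circ)=0\qquad\text{for all }y\in U. \]
We have $v\neq0$. Indeed, by Lemma~\ref{Omega}, on a general line through the origin the $\Omega(\xi_j)$ are non-zero multiples of $x\exp(a_jx^2)$ with distinct $a_j$.

For $P=(a,b)\in V_\R$ consider the Weil--Brezin transform
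\[ \Phi(P)=\Theta(h_\infty(P)v\otimes\phi^\circ)=e^{\pi i\,a\cdot b}\sum_{x\in\frac12\mu'+\Z^g}\phi^\circ(x)\,v(x+a)\,e^{2\pi i\,b\cdot x}. \]
It is continuous, and its Fourier expansion in $b$ shows that it is not identically zero. Let $\Sigma$ be the group of those $P\in\Lambda[1/\ell]$ which lie in $U+\Lambda_\ell$. For $P\in\Sigma$, equation \eqref{vacuum} shows that $h_f(-P)\phi^\circ$ is a multiple of $h_\ell(y)\phi^\circ$ for some $y\in U$. As $\Theta$ is invariant under $h(-P)$, we get $\Phi(P)=\Theta(v\otimes h_f(-P)\phi^\circ)=0$.

It remains to see that $\Sigma$, which contains $\Lambda$, is dense in $V_\R$. A character of $V_\R/\Lambda$ has the form $\exp(2\pi iE(\cdot,\lambda))$ with $\lambda\in\Lambda$. If it is trivial on $\Sigma$, then $E(U,\lambda)\subset\Z_\ell$, because $\Sigma$ maps onto $(U+\Lambda_\ell)/\Lambda_\ell$. This forces $E(U,\lambda)=0$ and so $\lambda=0$. Thus $\Phi=0$, a contradiction.
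\end{proof}

\subsection{Non-vanishing at small level}
This subsection is needed only for Corollary~\ref{corC}.

\begin{prop}\label{nonzero}
The form $\Omega_\phi$ is non-zero in each of the following cases:
\begin{enumerate}
\item $g$ is odd, $D\equiv3\pmod8$, $D\neq3$ and $\phi=\phi^\circ$;
\item $q=\fq\bar\fq$ is an odd split prime, $P\in q^{-1}\Lambda_{0,\fq}\smallsetminus\Lambda_{0,\fq}$ and $\phi=h_q(P)\phi^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\vartheta=\Theta(\cdot\otimes\phi)$, a continuous linear form on $\cS_\infty$. Choose $z\in\cH$ contained in $\Lambda_1\otimes\R$. A scalar $u\in\C$ of modulus $1$ acts symplectically on $V_\R$. Let $R(u)$ be the corresponding operator on $\cS_\infty$, normalized so as to fix $v_z$. We say that $v\in\cS_\infty$ has weight $j$ if $R(u)v=u^jv$ for all $u$. Let $w_0$ span the line $\bar z\subset V^-$. The Hermite functions
\[ dh_\infty(w_1)\cdots dh_\infty(w_s)\,dh_\infty(w_0)^t\,v_z\qquad(w_1,\dots,w_s\in z^\perp\subset V^+) \]
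have weight $s-t$ and span a dense subspace of $\cS_\infty$. Those with $(s,t)=(1,0)$ make up $\Omega(T_z\cH)$. The operators written above commute, and the element $w_j\otimes w_0$ of $\Lie G_\C\subset V^+\otimes V^-$ acts by a non-zero multiple of $dh_\infty(w_j)dh_\infty(w_0)$. If $\Omega_\phi=0$, then $\vartheta$ kills the $G(\R)$-stable set $\Omega(T\cH)$. It then kills all Hermite functions of weight $1$, and so all vectors of weight $1$. We shall produce such a vector on which $\vartheta$ is non-zero.

The decomposition $\Lambda=\Lambda_1\oplus\Lambda_0$ gives factorizations $\vartheta=\vartheta_1\otimes\vartheta_0$ and $R=R_1\otimes R_0$. The first factor is realized on Schwartz functions on $\C$, where $R_1$ acts by rotations and $\vartheta_1(f)=\sum_{x\in\fa}f(x)$. Let $\nu=|\cO^\times|$. We claim that $\vartheta_1$ is non-zero in every weight $j$ divisible by $\nu$. Choose $x\in\fa$ such that $x\fa^{-1}$ is a split prime $\fp$. The points of $\fa$ of modulus $|x|$ are those of $\cO^\times x$ and possibly those of one further orbit $\cO^\times x'$, with $x'\fa^{-1}=\bar\fp$. As $x'/x$ is not a root of unity, the sum of their $j$-th powers is non-zero. The claim follows by taking $f$ supported near this circle.

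It is now enough to show that $\vartheta_0$ is non-zero in some weight congruent to $1$ modulo $\nu$.

(i) Here $\nu=2$ and $2$ is inert. The quadratic space $\Lambda_0/2\Lambda_0$ is a sum of $g-2$ copies of the norm form of $\F_4$, so its Arf invariant is $1$. By the formula for $\phi^\circ$, the distribution $\vartheta_0$ is odd. It is therefore non-zero on a Hermite function of odd weight.

(ii) For $\lambda\in\Lambda_0$ and $\zeta\in\cO^\times$, the form $\vartheta_0\circ R_0(\zeta)$ is an eigenvector of $h_\infty(\lambda)$ with eigenvalue $(-1)^{H(\lambda,\lambda)}\psi_q(E(\zeta^{-1}P,\lambda))$. These $\nu$ systems of eigenvalues are distinct, because $\cO^\times$ injects into $(\cO/\fq)^\times$. Hence $\sum_\zeta\zeta^{-1}\vartheta_0\circ R_0(\zeta)\neq0$, which is what we need.
\end{proof}

\section{Galois representations with unipotent ramification}

\subsection{Picard modular varieties}\label{moduli}
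We return to arbitrary $M$ and $\Lambda$. For $z\in\cH$, the torus $A_z=(V_\R,J_z)/\Lambda$ polarized by $E$ is of Picard type. A marking of $A$ is the same thing as a point $z\in\cH$ together with an isomorphism $A_\C\simeq A_z$. It identifies $T_pA$ with $\Lambda_p$, and we write $\rho_A$ for the resulting action of $\Gal_k$ on $\Lambda\otimes\widehat\Z$. The polarization is principal exactly when $\Lambda$ is self-dual, and there are finitely many self-dual $\Lambda$ of given rank up to isomorphism.

For $m\geqslant3$, the abelian varieties of Picard type with a polarization of given degree and an $\cO$-linear isomorphism $\eta:\Lambda/m\Lambda\simeq A[m]$ have a quasi-projective fine moduli scheme over $M$. One of its complex components is the smooth variety $X(m)=\Gamma(m)\backslash\cH$. The group $\SU(\Lambda)/\Gamma(m)$ acts on $X(m)$ by changing $\eta$, and $X(m)$ together with this action is defined over a number field. A marked $A$ over $k$ gives a point $(A,\eta)\in X(m)(\bar k)$, and
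\begin{equation}\label{galois}
\sigma(A,\eta)=(A,\eta\circ\rho_A(\sigma))\qquad\text{for }\sigma\in\Gal_k.
\end{equation}

\subsection{Semi-stable reduction}

\begin{lemma}\label{inertia}
Let $A$ be marked and semi-stable at a place $w\nmid p$, and assume that $\Lambda_p$ is self-dual. Then the inertia groups above $w$ act on $\Lambda_p$ by transvections.
\end{lemma}

\begin{proof}
Let $T$ be the toric part of the Raynaud extension of $A$ at $w$. By Grothendieck \cite[Exp.~IX, \S\S2--3]{SGA}, $T_pT$ is a saturated isotropic submodule of $\Lambda_p$, and inertia acts trivially on the quotient. The ring $\cO$ acts on the character group of $T$, so its two embeddings have the same multiplicity in $\Lie T\subset\Lie A\otimes k_w$. This multiplicity is at most $1$. Either $T=0$ and inertia acts trivially, or $T_pT=\cO_pe$ is a free direct summand.

In the second case an element of inertia acts by $v\mapsto v+f(v)e$, with $f$ linear over $\cO_p$. It preserves $H$, so that $f(v)H(e,v')+\overline{f(v')}H(v,e)=0$ for all $v,v'$. Taking $v'\in\Lambda_p$ with $H(e,v')=1$ gives $f=cH(\cdot,e)$ with $c\in\cO_p$, and then $c+\bar c=0$.
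\end{proof}

We shall twice use the following form of the Hermite--Minkowski theorem. Given $k$, an integer $n$ and a finite set $S$ of places, the extensions of $k$ of degree at most $|\GL(\Lambda/n\Lambda)|$ which are unramified at the finite places outside $S$ generate a number field $k'$. For any marked $A$ over $k$,
\begin{equation}\label{hermite}
\rho_A(\Gal_{k'})\bmod n\ \text{ lies in the group generated by the images of inertia outside }S.
\end{equation}

\subsection{Openness for one variety and for a family}
The next result is well known. We recall the argument, which goes back to Serre \cite{Se67}.

\begin{prop}\label{individual}
Let $A$ be a marked abelian variety of Picard type over $k$. Its $\ell$-adic image contains an open subgroup of $K_\ell$ if and only if $A$ is generic.
\end{prop}

\begin{proof}
The condition is necessary, as the commutant of $\Lie G$ in $\End_\Q(V)$ is $M$. Conversely, let $A$ be generic, let $\mathfrak g$ be the Lie algebra of the image, and extend scalars to $\C_\ell$. By Faltings \cite{Fa1}, $V_\ell$ is a semi-simple $\mathfrak g$-module with commutant $M\otimes\Q_\ell$, so $V^+$ and $V^-$ are irreducible. By Sen \cite[Thm.~1]{Sen}, $\mathfrak g\otimes\C_\ell$ contains the projector onto the summand $\Lie A\otimes\C_\ell(1)$ of the Hodge--Tate decomposition at a place above $\ell$. On one of $V^\pm$, say $W$, this projector has rank one, with image $L$ and kernel $L'$.

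The image $\fh$ of $\mathfrak g\otimes\C_\ell$ in $\End(W)$ is then graded, with $\fh_{-1}\subset\Hom(L,L')$, $\fh_0\subset\End(L)\oplus\End(L')$ and $\fh_1\subset\Hom(L',L)$. The subspace $L+\fh_{-1}L$ is $\fh$-stable, so $\fh_{-1}=\Hom(L,L')$. Dually $\fh_1=\Hom(L',L)$. These two spaces generate $\mathfrak{sl}(W)$. Hence $[\mathfrak g,\mathfrak g]$, which is contained in $\Lie K_\ell$, is equal to it.
\end{proof}

Let $Z\subset X(m)$ be a smooth irreducible locally closed subvariety defined over $\bar k$. Let $\wZ$ be a connected component of its inverse image in $\cH$, and let $\Delta\subset\Gamma(m)$ be the stabilizer of $\wZ$, so that $Z=\Delta\backslash\wZ$.

\begin{lemma}\label{monodromy}
If $\dim Z>0$ and $Z(\bar k)$ contains the point of a generic $A$, then the closure $\overline\Delta$ of $\Delta$ in $K_\ell$ is open.
\end{lemma}

\begin{proof}
The group $\overline\Delta$ is the geometric $\ell$-adic monodromy group of the universal family over $Z$. It is normal in the arithmetic monodromy group, which contains an open subgroup of the Galois image of $A$. By Proposition~\ref{individual}, $\Lie\overline\Delta$ is an ideal of the simple Lie algebra $\Lie K_\ell$. If it were zero, the torsion-free group $\Delta$ would be trivial, and $Z$ would embed in the ball. This is impossible, since bounded holomorphic functions on $Z$ are constant.
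\end{proof}

\subsection{Limits of Galois images}\label{limits}
Fix $\Gamma\supset\Gamma(m)$ with $m\geqslant3$, a prime $\ell\nmid m$ at which $\Lambda$ is self-dual, a number field $k$, and a finite set $S$ of places containing those above $\ell$. By strong approximation, the closure of $\Gamma$ in $G(\A_f)$ is a product $K^\ell\times K_\ell$. Let $\mathcal A$ be the collection of marked generic abelian varieties of level $\Gamma$ over $k$ which are semi-stable outside $S$. For $A\in\mathcal A$, let $\Pi(A)$ be its $\ell$-adic image. Let $N(A)\subset K_\ell$ be the closed normal subgroup of $\Pi(A)$ generated by the images of all inertia groups at finite places outside $S$.

\begin{prop}\label{sequence}
Suppose that the depths of the groups $\Pi(A)$, $A\in\mathcal A$, are unbounded. Then there are a sequence $A_i\in\mathcal A$, a subvariety $Z=\Delta\backslash\wZ$ of positive dimension as above, and a closed subgroup $N\subset K_\ell$ with the following properties.
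\begin{enumerate}
\item The point $z_i\in\cH$ of $A_i$ lies in $\wZ$, every infinite subsequence of $(z_i)$ has Zariski dense image in $Z$, and $\overline\Delta$ is open.
\item For $i\geqslant r$, the groups $N$ and $N(A_i)$ have the same image modulo $\ell^r$.
\item $N$ is topologically generated by transvections and is not open.
\item If $\ell$ splits, then $N$ stabilizes a subspace $0\neq W\subsetneq V_\fl$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $A_i\in\mathcal A$ with depth tending to infinity, and let $x_i\in X(m)(\bar k)$ be its point.

(i) If $x_i=x_j$, then $A_i$ and $A_j$ are twists of each other by a character with values in their automorphism group $\cO^\times$. So the closed commutator subgroups of $\Pi(A_i)$ and $\Pi(A_j)$ are conjugate in $K_\ell$, and they are open in $K_\ell$ by Proposition~\ref{individual}. Hence each point occurs only finitely often in $(x_i)$. Take a minimal Zariski closed subset of $X(m)_{\bar k}$ containing infinitely many $x_i$. It is irreducible of positive dimension. Let $Z$ be its smooth locus, and keep only the $x_i$ in $Z$. Changing the markings by elements of $\Gamma(m)$, we arrange that $z_i\in\wZ$. The openness of $\overline\Delta$ is Lemma~\ref{monodromy}.

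(ii) Let $T_i\subset K_\ell$ be the union of the images of the inertia groups outside $S$ for $A_i$. By a diagonal argument we may assume that, for every $r$, the reductions modulo $\ell^r$ of $T_i$ and of $\Pi(A_i)$ do not depend on $i\geqslant r$. Let $T$ and $\Pi$ be the inverse limits of these reductions. The closed subgroup $N$ generated by $T$ satisfies (ii) and is normalized by $\Pi$.

(iii) By Lemma~\ref{inertia} and compactness, $T$ consists of transvections. Suppose that $N$ is open. Its Frattini subgroup is then open \cite[\S10.6]{SeMW}, so it contains some $K_\ell(r)$. For $i\geqslant r$ we have $N(A_i)K_\ell(r)=N$ by (ii), and therefore $N(A_i)=N$. This bounds the depth of $\Pi(A_i)$, a contradiction.

(iv) By Lemma~\ref{groups}(ii), we must exclude the case where $g$ is even and $\Lie N$ is the Lie algebra of a symplectic form on $V_\fl$. In that case $\Pi$ acts on $V_\fl$ by similitudes of this form, with a multiplier $\chi$ satisfying $\chi^{g/2}=\det$.

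Fix a place $w\mid\ell$ of $k$. The field $k_w$ has finitely many extensions of bounded degree, so some finite extension $L$ contains all the fields $k_w(A_i[m])$. By Raynaud's criterion \cite[Exp.~IX, 4.7]{SGA}, each $A_i$ is semi-stable over $L$. Thus the representation $\rho_i$ of $\Gal_L$ on $\Lambda_\fl$ given by $A_i$ is semi-stable with Hodge--Tate weights $0$ and $1$. The weight $1$ has a multiplicity $d\in\{1,g-1\}$ which depends only on $w$ and $\fl$. On inertia, the semi-stable character $\det\rho_i$ is therefore the $d$-th power of the cyclotomic character.

The group $\Gal_L$ is topologically finitely generated. So a subsequence of $(\rho_i)$ converges uniformly to a representation $\rho$, whose image lies in that of $\Pi$. We now use T.~Liu's theorem \cite[Thm.~1.0.2]{Li}: if a $\Z_\ell$-representation of $\Gal_L$ is, modulo each $\ell^r$, a subquotient of a lattice in a semi-stable representation with weights in a fixed interval, then it is semi-stable. So $\rho$ is Hodge--Tate. The character $\chi\circ\rho$ is a quotient of $\wedge^2\rho$, so its weight is an integer. As $\det\rho$ has weight $d$, we find that $g/2$ divides $1$ or $g-1$. This is impossible for $g\geqslant4$.
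\end{proof}

\section{Uniform openness of Galois images}

\subsection{A lemma on $1$-forms at the cusps}
The following fact is known (see \cite[\S2.1]{DR1}). We include a short proof.

\begin{lemma}\label{extension}
For $m\geqslant3$, every holomorphic $1$-form on $X(m)$ extends to its smooth projective toroidal compactification.
\end{lemma}

\begin{proof}
The group $\Gamma(m)$ is neat. A boundary component of the compactification is then an abelian variety $C$ of dimension $g-2\geqslant1$. It has a neighbourhood isomorphic to a disc bundle in a negative line bundle $\mathcal N$ on $C$ (see \cite[\S1]{Mo}). Expand a holomorphic $1$-form on the punctured disc bundle in a Laurent series under rotation of the fibres. The term of degree $j$ is a section of a vector bundle on $C$ which is an extension of $\mathcal N^{-j}$ by $\Omega^1_C\otimes\mathcal N^{-j}$, the quotient map being contraction with the Euler vector field.

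For $j<0$ there are no sections, as $\Omega^1_C$ is trivial and $\mathcal N^{-j}$ is negative. For $j=0$ the contraction is a constant. This constant vanishes, since otherwise $\mathcal N$ would have a holomorphic connection. So the term of degree $0$ is pulled back from $C$. The terms of positive degree are holomorphic along $C$.
\end{proof}

\subsection{An upper bound for the irregularity}
We use Faltings' theorem \cite{Fa2} in the following form. If the points over some number field are Zariski dense in a geometrically irreducible closed subvariety of an abelian variety, then that subvariety is a translate of an abelian subvariety.

\begin{prop}\label{bound}
Let $Z$ and $N$ be as in Proposition~\ref{sequence}, and let $\gamma\in\overline\Delta$. The restrictions to $\wZ$ of the forms in $\cF$ fixed by $K^\ell\times\gamma N\gamma^{-1}$ span a space of dimension at most $\dim Z$.
\end{prop}

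\begin{proof}
Let $\omega_1,\dots,\omega_t\in\cF$ be fixed by $K^\ell\times N$. If $\gamma'\in\Delta$ is $\ell$-adically close enough to $\gamma$, then $\gamma\omega_j=\gamma'\omega_j$ for all $j$, because the prime-to-$\ell$ component of $\gamma'$ lies in $K^\ell$. As $\gamma'$ preserves $\wZ$, we may assume that $\gamma=1$.

Choose $r$ such that $K_\ell(r)$ fixes all the $\omega_j$, and put $X'=X(m\ell^r)$. Let $\Gamma'=\Gamma\cap NK_\ell(r)$ and $Q=\Gamma'/\Gamma(m\ell^r)$. The $\omega_j$ are $Q$-invariant holomorphic $1$-forms on $X'$. By strong approximation, $Q$ is the product of the image of $\Gamma$ modulo $m$ and the image of $N$ modulo $\ell^r$.

Let $\alpha:X'\to B$ be the restriction to $X'$ of an Albanese map of its compactification, and put
\[ \beta=\sum_{\kappa\in Q}\alpha\circ\kappa:X'\longrightarrow B. \]
By Lemma~\ref{extension}, $\omega_j=\alpha^*\eta_j$ for a translation-invariant form $\eta_j$ on $B$. Hence $\beta^*\eta_j=|Q|\,\omega_j$.

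Let $k'$ be a number field over which $X'$, $\alpha$ and the action of $Q$ are defined, and for which \eqref{hermite} holds with $n=\ell^r$. Let $x'_i\in X'(\bar k)$ be the image of $z_i$. For $i\geqslant r$, the group $\rho_{A_i}(\Gal_{k'})$ modulo $m\ell^r$ lies in $Q$. This holds modulo $m$ because $A_i$ has level $\Gamma$, and modulo $\ell^r$ by \eqref{hermite} and Proposition~\ref{sequence}(ii). By \eqref{galois}, the $\Gal_{k'}$-conjugates of $x'_i$ lie in its $Q$-orbit. Since $\beta$ is $Q$-invariant, $\beta(x'_i)\in B(k')$.

The image $Z'$ of $\wZ$ in $X'$ is a connected finite \'etale cover of $Z$. The points $x'_i$ with $i\geqslant r$ are Zariski dense in $Z'$, by Proposition~\ref{sequence}(i). By Faltings' theorem, the closure of $\beta(Z')$ is a translate of an abelian subvariety, of dimension at most $\dim Z$. The restrictions of the $\eta_j$ to this translate span a space of dimension at most $\dim Z$. So the same is true of their pull-backs $|Q|\,\omega_j$ to $\wZ$.
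\end{proof}

\subsection{Proofs of the main results}
In all three statements we are free to enlarge $k$ and $S$, and we assume that $S$ contains the places above $\ell$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that the depths are unbounded, and let $Z$, $N$ and $W$ be given by Proposition~\ref{sequence}. Write $\Lambda_\fl=(\Lambda_\fl\cap W)\oplus\Lambda'$, and let $d=\dim W$. Let $a\in\SL(V_\fl)$ act by $\ell^{d-g}$ on $W$ and by $\ell^{d}$ on $\Lambda'$. The elements $x$ of $N$ are block upper triangular, and $x\mapsto a^{-j}xa^j$ multiplies the upper right block by $\ell^{gj}$ and fixes the other blocks. So $a^{-j}Na^j\subset K_\ell$ for $j\geqslant0$.

Let $\omega\neq0$ be a $\Gamma$-invariant holomorphic $1$-form. It is fixed by $K^\ell\times K_\ell$, so every $a^j\omega$ with $j\geqslant0$ is fixed by $K^\ell\times N$. The restrictions of these forms to $\wZ$ span an infinite-dimensional space by Proposition~\ref{hecke}. This contradicts Proposition~\ref{bound}.
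\end{proof}

For the two remaining statements we may fix the self-dual lattice $\Lambda$. We first show that semi-stability provides the necessary level structure. Let $\phi$ be $\phi^\circ$, except in the case of Corollary~\ref{corC}(ii), where $\phi=h_q(P)\phi^\circ$ is as in Proposition~\ref{nonzero}(ii). In that case we choose the markings so that $P$ generates the given subgroup of $A[\fq]$. This is possible because $\SU(\Lambda)$ maps onto $\SL(g,\F_q)$. Let $K^\ell$ be the stabilizer of $\phi$ in $\prod_{p\neq\ell}K_p$, and put
\[ \Gamma_\phi=G(\Q)\cap(K^\ell\times K_\ell). \]
As $K^\ell$ is open, it contains the principal congruence subgroup of some level $m\geqslant3$ prime to $\ell$.

\begin{lemma}\label{level}
There is a finite extension of $k$ over which all the abelian varieties under consideration have level $\Gamma_\phi$.
\end{lemma}

\begin{proof}
Let $w\notin S$ be prime to $m$, and let $p\mid m$. By Lemma~\ref{inertia}, an element of inertia at $w$ acts on $\Lambda_p$ by a transvection $t$, which fixes $\phi^\circ$ by \eqref{fixed}. So it fixes $\phi$, unless perhaps $p=q$ and $\phi=h_q(P)\phi^\circ$. In that case $t$ is unipotent and preserves the subgroup generated by $P$, so $y=tP-P$ lies in $\Lambda_\fq$. As $H$ vanishes identically on $V_\fq$, we get $t\phi=h_q(P)h_q(y)\phi^\circ=\phi$.

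Thus inertia at $w$ acts on $\Lambda/m\Lambda$ through the image of $K^\ell$, which is the image of $\Gamma_\phi$ by strong approximation. We conclude by \eqref{hermite}, applied with $n=m$ after adding the places dividing $m$ to $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
As $\ell$ splits, $K_\ell$ is generated by transvections, so it fixes $\phi$. Hence $\Gamma_\phi$ fixes $\Omega_\phi$, which is non-zero by Proposition~\ref{nonzero}. Now apply Lemma~\ref{level} and Theorem~\ref{thmB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{level} we are in the setting of \S\ref{limits} with $\Gamma=\Gamma_{\phi^\circ}$. Suppose that the depths are unbounded, and let $Z$ and $N$ be given by Proposition~\ref{sequence}. By Lemma~\ref{groups}(i), the $M\otimes\Q_\ell$-module $U=V_\ell^N$ is non-zero.

We claim that there is $\gamma\in\overline\Delta$ such that $E(\gamma U,\lambda)\neq0$ for every non-zero $\lambda\in V$. The span of $G(\Q_\ell)U$ contains $V_\fl$ for some place $\fl\mid\ell$ of $M$, and no non-zero $\lambda\in V$ is orthogonal to $V_\fl$. So, for each such $\lambda$, the condition $E(\gamma U,\lambda)=0$ defines a proper Zariski closed subset of the connected group $G_{\Q_\ell}$. Its points are nowhere dense in the open subgroup $\overline\Delta$. There are countably many $\lambda$, and the claim follows from Baire's theorem.

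The group $\gamma N\gamma^{-1}$ fixes $\gamma U$ pointwise. It is topologically generated by transvections, so it fixes $\phi^\circ$ by \eqref{fixed}. Hence the forms $\Omega_{h_\ell(y)\phi^\circ}$, $y\in\gamma U$, are fixed by $K^\ell\times\gamma N\gamma^{-1}$. Their restrictions to $\wZ$ span an infinite-dimensional space by Proposition~\ref{torsion}. This contradicts Proposition~\ref{bound}.
\end{proof}

\begin{rem}\label{dense}
Here is a Zariski dense supply of $3$-folds to which Theorem~\ref{thmA} applies. Let $D=3$, and choose $k$ over which the cubic $a^3+b^3=c^3$ has infinitely many points. Let $S$ contain the places above $6$ and be large enough for the ring of $S$-integers to be principal. Consider the Picard curves
\[ y^3=x(x-1)(c^3x-a^3)(t_2x-t_1)^2 . \]
Here $(a,b,c)$ is a coprime solution with $abc\neq0$. The fraction $t=t_1/t_2$ is in lowest terms, differs from the other four branch points, and does not reduce to $0$, $1$ or $\infty$ at any place outside $S$ dividing $abc$.

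At a place outside $S$, at most two branch points collide. Either their exponents add up to $3$, or their distance has valuation divisible by $3$. In both cases the normalization of the stable model of the marked line is a semi-stable model of the curve, so the Jacobian is semi-stable outside $S$. For each $(a,b,c)$ there are infinitely many admissible $t$. The monodromy in $t$ is an irreducible Jordan--Pochhammer group generated by transvections, so by Lemma~\ref{groups} and \cite{CT} all but finitely many $t$ give a generic Jacobian. The pairs $(a^3/c^3,t)$ so obtained are Zariski dense in the plane, and the Jacobians are Zariski dense in the Picard modular surface.
\end{rem}

\end{document}
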